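\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Learning with smart contracts selects strong equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reaction-function games have too many equilibria: with four or more players, every outcome is supported.
We determine which outcomes survive learning.
Contracts may sign \emph{deals}, which take effect only if all their members sign, and each player adjusts her contract by multiplicative weights, knowing only her own payoffs.
We prove that such independent learners obey a regret bound of order $\sqrt{nT}$ for \emph{coalitions}.
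As a result, in every finite game without ties, an outcome can be played with long-run frequency one if and only if it is supported in strong equilibrium.
A close analogue holds without deals, but none holds for programs that read each other's code.
In investment games with monotone reactions, the learnable outcomes form the core.
Finally, a coordinator that knows no payoffs and follows a fixed agenda makes play Pareto efficient in all but an arbitrarily small share of periods.
This holds almost surely, from any starting point, in every game without ties.
\end{abstract}

\section{Introduction}

A smart contract lets a player tie her action to the actions of others.
\citet{GH} model such a contract as a \emph{reaction function}, and the outcome as a fixed point of the functions that the players deploy.
They show that this can support cooperation in a one-shot game.
It supports much else as well.
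With two players, every outcome that gives both their maxmin payoffs is an equilibrium outcome.
With four or more, every outcome is.
Equilibrium analysis thus says that smart contracts make cooperation possible, but not that they bring it about.
The folk theorems for richer commitment devices have the same limitation \citep{Tennenholtz,KKLS}.

Gudmundsson and Hougaard also simulate evolution in one public-good game and find that it leads away from free-riding.
This raises a general question: when players adapt their contracts over time, where can they end up?
Our answer is that independent, myopic learners can only end up where no \emph{coalition} can gain.

We add one feature to the contracts.
Besides her reaction function, a player can sign deals.
A deal names a coalition and an outcome.
It takes effect if all members sign it and the outcome agrees with the reaction functions of everyone else.
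Deals do not remove the multiplicity of equilibria, since there is no point in signing what nobody else signs.
They do matter under multiplicative weights, the standard no-regret rule and a discrete-time counterpart of the replicator dynamic.
We prove the following for finite games with any number $n$ of players.
\begin{enumerate}[noitemsep]
\item Coalitions have no regret.
However the rest of the game evolves, the common gain that the members of a deal forgo by not signing it is at most $2\sqrt{nT}$ in expectation over $T$ periods, for suitable initial weights and learning rate (Theorem~\ref{TH:regret}).
\item In a game without ties, an outcome can be played with long-run frequency one if and only if it is supported in strong equilibrium (Theorem~\ref{TH:main}).
In particular, it must be Pareto efficient.
\item If the coordinating contract goes through the deals in a fixed order, efficiency no longer depends on play converging.
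In a game without ties, almost surely, all but an arbitrarily small share of periods are Pareto efficient (Theorem~\ref{TH:agenda}).
\end{enumerate}

The selection does not come from deals alone.
In the original game, the unused entries of a reaction function serve as signatures.
Play can then settle on an outcome only if no coalition can gain by a change in two or more actions (Theorem~\ref{TH:nodeals}).
When contracts can read each other's code, on the other hand, the folk theorem survives learning.
This gives a new reason to prefer contracts that condition on actions.

In \emph{investment games} the prediction takes a familiar form.
With monotone reactions, the strong outcomes are those in the core, and a random agenda leads the learners to it (Theorems~\ref{TH:core} and~\ref{TH:coreconv}).
No symmetry is needed.

\emph{Proof sketch.}
The obstacle is that a player learns about a deal only when all its other members sign.
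After a bad spell nobody signs, so nobody learns, and it seems that a deal could be forgotten for good.
Individual regret bounds say nothing here, because no single player could have done better.
We construct a potential that measures how long a coalition needs to find its way back to a deal.
An exact identity shows that the potential rises no faster in bad times than it falls in good times, up to an error proportional to the learning rate.

\emph{Related literature.}
Strong equilibrium is due to \citet{Aumann59}.
\citet{BI} study reaction functions under the name of conditional strategies and propose a version of strong equilibrium in response to the same multiplicity; see also \citet{MT}.
These papers assume that coalitions can coordinate a deviation.
We derive this from individual learning.

The closest dynamic results concern public goods.
\citet{RO} and \citet{Oechssler} obtain efficient contributions in public-good and dilemma games under conditional commitments, when players use ``unexploitable'' better responses.
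For a class of public-good games, \citet{Heitzig} shows that the strong equilibrium outcomes of a conditional-commitment mechanism form the core, and gives individual learning dynamics that find them.
Our results apply to arbitrary finite games and to a general-purpose learning rule, and they include a finite-time bound.
Other routes to efficiency or the core use coalitional revisions \citep{AS,Newton}, demand games \citep{Agastya}, learning rules built for the purpose \citep{MYP}, or backward induction \citep{ABT}.

The idea that a costless offer to cooperate can upset an inefficient convention is the ``secret handshake'' of \citet{Robson}; see also \citet{KS}.
Theorem~\ref{TH:nodeals} builds on it.
Our converse results adapt the known fact that strict equilibria attract multiplicative weights \citep{GVM,DGR}.
\citet{ES} relate the limits of exponential weights to stable matchings, in a game whose pure Nash equilibria are already the stable matchings.
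We are not aware of an earlier bound like Theorem~\ref{TH:regret}.

\emph{Outline.}
Section~\ref{SEC:defs} defines contracts and learning.
Section~\ref{SEC:learned} contains the main results.
Section~\ref{SEC:nodeals} removes the deals, Section~\ref{SEC:invest} treats investment games, and Section~\ref{SEC:concl} concludes.
All proofs are in the Appendix.

\section{Games and definitions} \label{SEC:defs}

\subsection{Reaction functions and strong outcomes}

There is a set $N$ of $n \geq 2$ \textbf{players}.
Player $i$ has a finite set $A_i$ of at least two actions, and $A = \times_i A_i$ is the set of \textbf{outcomes}.
If no outcome can be executed, the result is \textbf{deadlock}, written $\bot$.
Following \citet{GH}, everybody ranks deadlock last.
We scale \textbf{payoffs} so that $u_i(\bot) = 0 < u_i(a) \leq 1$ for each $a \in A$.
Let $\gamma$ be the smallest positive difference between two payoffs of the same player on $A \cup \{\bot\}$.
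The game has \textbf{no ties} if each $u_i$ is injective.

A \textbf{reaction function} is a map $R_i \colon A_{-i} \to A_i$.
Player $i$ chooses from a non-empty set $\mathcal{R}_i$ of such maps, and $\mathcal{R} = \times_i \mathcal{R}_i$.
Reactions are \textbf{unrestricted} if each $\mathcal{R}_i$ contains all maps.
The fixed points of a profile $R$ are $\mathcal{E}(R) = \{ a \in A : R_i(a_{-i}) = a_i \text{ for each } i \}$.

A \textbf{deal} is a pair $(S,b)$ of a non-empty set $S \subseteq N$ of members and an outcome $b \in A$.
There are $K = (2^n - 1)|A|$ deals.
The deal $(S,b)$ is \textbf{open} at $R$ if $R_j(b_{-j}) = b_j$ for each $j \notin S$.
This says that the members can make $b$ a fixed point without help from anyone else.

\begin{definition}
Profile $R$ \textbf{defends} outcome $a$ if each deal $(S,b)$ open at $R$ has a member $i$ with $u_i(b) \leq u_i(a)$.
It \textbf{strictly defends} $a$ if each open deal $(S,b)$ with $b \neq a$ has a member $i$ with $u_i(b) < u_i(a)$.
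Outcome $a$ is \textbf{(strictly) strong} if some $R \in \mathcal{R}$ (strictly) defends it.
\end{definition}

Without ties, the two notions agree.
Deals $(N,b)$ are always open, so no outcome is strictly better for everybody than a strong one.

With unrestricted reactions, we may take $a$ to be a fixed point of the defending profile, since resetting each $R_i(a_{-i})$ to $a_i$ only opens deals with outcome $a$.
Then no player prefers another fixed point $b$, as $(\{i\},b)$ is open for each $i$.
Hence $R$ is a reaction-function equilibrium that supports $a$, and no coalition can create a fixed point that all its members prefer.
This is Aumann's strong equilibrium, applied to fixed points.

\subsection{Contracts}

Player $i$'s \textbf{contract} consists of \textbf{clauses}.
One clause is her reaction function $R_i \in \mathcal{R}_i$.
For each deal of which she is a member, another clause says whether she signs it.
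A deal is \textbf{closed} if it is open and signed by all its members.

A coordinator collects the contracts.
If some deals are closed, it draws one of them uniformly and executes its outcome.
Otherwise, it draws a fixed point from a given lottery on $\mathcal{E}(R)$, or returns $\bot$ if there is none.
The lottery can be uniform, so the coordinator need not know any payoffs.
We write $U_i(c)$ for $i$'s expected payoff at the contract profile $c$.

With unrestricted reactions and $n \geq 4$, \citet{GH} construct for each outcome a profile at which it is the only fixed point and no single player can create another.
That profile, with no signatures, is a Nash equilibrium here too.
Thus every outcome remains an equilibrium outcome.

\subsection{Learning}

The game is played in periods $t = 1, 2, \dots$.
Each option $o$ of each clause $k$ has a weight $w^t_k(o) > 0$.
Given the past, the clauses are drawn independently, with probabilities proportional to the weights.
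This gives a profile $c^t$ and a result $a^t$.
The owner $i$ of clause $k$ then applies \textbf{multiplicative weights} \citep{FS}:
\begin{equation} \label{EQ:mw}
w^{t+1}_k(o) = w^t_k(o) \exp\big( \eta \, U_i(o, c^t_{-k}) \big).
\end{equation}
Here $(o,c^t_{-k})$ is $c^t$ with clause $k$ set to $o$, and the learning rate satisfies $0 < \eta \leq 1/(2n)$.
The update requires the player's own payoffs and the last period's contracts, which a blockchain makes public.
We write $\E_t$ for expectation given the history before period $t$.

Several results allow some clauses to be \textbf{chosen arbitrarily}.
This means that they follow any history-dependent joint distribution and, given the past, are independent of the current draws of the remaining clauses.

\begin{definition}
Let $F_T(a)$ be the share of periods $t \leq T$ with $a^t = a$.
Outcome $a$ is \textbf{learnable} if, for some initial weights, $F_T(a) \to 1$ with positive probability.
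\end{definition}

This is a weak requirement.
The mixed strategies need not converge, and play may leave $a$ infinitely often.

\section{What outcomes can be learned?} \label{SEC:learned}

We first bound the regret of a coalition (Theorem~\ref{TH:regret}).
We then characterize the learnable outcomes (Theorem~\ref{TH:main}).
Last, we show how the coordinator can ensure efficiency from every starting point (Theorem~\ref{TH:agenda}).

\subsection{Coalitions have no regret}

Fix a deal $d = (S,b)$.
Let $c^{t,+}$ be the profile $c^t$ with $d$ signed by all its members.
In period $t$, member $i$ forgoes
\[
\rho^t_i = \E_t \big[ U_i(c^{t,+}) - U_i(c^t) \big].
\]
If $\min_{i \in S} \rho^t_i > 0$, there is a coordination failure: all members would gain if all of them signed.
At a Nash equilibrium this can go on forever while no individual has any regret.
Multiplicative weights rules it out.

\begin{theorem} \label{TH:regret}
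Let the signatures on $d = (S,b)$ follow \eqref{EQ:mw}, and let all other clauses be chosen arbitrarily.
Let $p^1$ be the probability that all members sign $d$ in the first period.
For each $T$,
\[
\E \sum_{t=1}^T \min_{i \in S} \rho^t_i \leq \frac{1 - p^1}{\eta \, p^1} + \eta \, |S| \, T.
\]
\end{theorem}

Suppose each member starts by signing with probability at least $1 - 1/(2n)$, so that $p^1 \geq 1/2$.
For $T \geq 4n$, the rate $\eta = 1/\sqrt{nT}$ then gives the bound $2\sqrt{nT}$ for every deal.
The bound is polynomial in $n$, although the probability of unanimity may become exponentially small along the way.
The minimum is taken period by period, so the theorem concerns gains that the members enjoy at the same time.

\subsection{The learnable outcomes are the strong ones}

If $a$ is not strong, then at every profile of reaction functions some open deal is better than $a$ for all its members.
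Which deal it is may change as the others revise their threats.
The potential behind Theorem~\ref{TH:regret} lets us account for all these deals at once.

\begin{theorem} \label{TH:main}
Let $a \in A$ and $\kappa = \gamma / (4K^2)$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $a$ is not strong, then for all initial weights, $\liminf_T F_T(a) \leq 1 - \kappa$ almost surely and $\E F_T(a) \leq 1 - \kappa + O(1/T)$.
This holds even if the reaction functions are chosen arbitrarily.
\item If $a$ is strictly strong, then for each $\varepsilon > 0$ there is a non-empty open set of initial weights from which, with probability at least $1 - \varepsilon$, $a^t = a$ in every period.
\end{enumerate}
Hence, in a game without ties, an outcome is learnable if and only if it is strong.
\end{theorem}

The theorem holds for all sets $\mathcal{R}_i$.
It therefore covers the safe and the monotone reactions of \citet{GH} as well as unrestricted ones.

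\begin{example}[Two players]
Let reactions be unrestricted.
The deal $(\{i\},b)$ is open exactly when $b_j = R_j(b_i)$.
Player $j$ can thus hold $i$ to her maxmin payoff $\max_{b_i} \min_{b_j} u_i(b)$, and no lower.
So $a$ is strong if and only if it gives both players their maxmin payoffs or more, and no outcome is strictly better for both.
Learning cuts the two-player folk theorem down to its Pareto frontier.
In the \emph{Prisoner's dilemma}, only mutual cooperation is learnable.
In the \emph{Stag hunt}, only the payoff-dominant outcome is, however risky it may be.
\hfill $\circ$
\end{example}

\begin{example}[No learnable outcome] \label{EX:cycle}
Three players vote among three alternatives, and their preferences form a Condorcet cycle.
An alternative with at least two votes wins, and player~$1$ decides if there is none.
Whatever the outcome, two players prefer another alternative.
They obtain it by voting for it, however the third player reacts.
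No outcome is strong, so no outcome is learnable.
\hfill $\circ$
\end{example}

\subsection{Efficiency from every starting point} \label{SUB:agenda}

Theorem~\ref{TH:main} does not say that play converges, and Example~\ref{EX:cycle} shows that it need not.
A different coordinator secures efficiency all the same.

An \textbf{agenda} is a list of deals $d_1, \dots, d_L$ that are open at every $R \in \mathcal{R}$.
The \textbf{agenda coordinator} first resolves the reaction functions by the fixed-point lottery, which gives a \textbf{default} in $A \cup \{\bot\}$.
Contracts have a separate signature for each possible default and each position on the agenda, and only the signatures for the realized default count.
The coordinator visits positions $L, L-1, \dots, 1$ and skips each one independently with probability $\varepsilon$.
It executes the first deal that is not skipped and is signed by all its members.
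If there is none, it executes the default.

This is the successive voting procedure \citep{Farquharson} with unanimity and a small tremble.
The tremble keeps the players learning about every position.
It never imposes a deal on a member who has not signed.

\begin{theorem} \label{TH:agenda}
Consider a game without ties.
Let $0 < \varepsilon < \gamma$, and let the agenda list the deals $(N,b)$, $b \in A$, in any order.
For all initial weights, almost surely, the share of periods with a Pareto-efficient outcome has lower limit at least $1 - \varepsilon$.
This holds even if the reaction functions are chosen arbitrarily.
\end{theorem}

No transfers are used, and a player who signs nothing gets the default.
The defaults themselves may cycle forever.

\section{Learning without deals} \label{SEC:nodeals}

We now return to the strategy sets of \citet{GH}.
A contract is just a reaction function, reactions are unrestricted, and each player applies \eqref{EQ:mw} to $\mathcal{R}_i$.
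In their model, a player evaluates a profile by her favorite fixed point.
To obtain one executed outcome, we draw a player uniformly and execute her favorite fixed point, breaking ties uniformly.
When one fixed point is strictly best for everybody, this selects it.
Play \textbf{settles} on $a$ if $a^t = a$ for all large $t$.

\begin{theorem} \label{TH:nodeals}
Consider the game without deals.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Suppose that, for some initial weights, play settles on $a$ with positive probability.
Then there is a profile $R$ with $a \in \mathcal{E}(R)$ and the following property.
If $(S,b)$ is open at $R$ and $b_{-i} \neq a_{-i}$ for each $i \in S$, then $u_i(b) < u_i(a)$ for some $i \in S$.
\item If $a$ is strictly strong, then the conclusion of Theorem~\ref{TH:main}(ii) holds.
\end{enumerate}
\end{theorem}

The property in (i) is strict defense, except at outcomes that differ from $a$ in the action of a single member.
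To offer such an outcome, that member would have to withdraw her consent to $a$.
Every other offer can be placed in an entry of her reaction function that $a$ does not use.

Thus play never settles on an outcome that has a Pareto improvement changing two or more actions.
If $a$ is a strict Nash equilibrium of the underlying game, the exception is immaterial, and play can settle on $a$ if and only if it is strictly strong.

\begin{remark}[Contracts that read code]
Suppose instead that each player learns over a finite set of programs, which choose actions after reading the other programs.
Let $u_i(a) > \min_{b_{-i}} \max_{b_i} u_i(b)$ for each $i$.
Include programs in the style of \citet{Tennenholtz}: play $a$ if everybody submitted the designated program, and minmax a player who alone did not.
These form a strict Nash equilibrium, so $a$ is learnable by Lemma~\ref{LEM:trap} in the Appendix, whether or not it is efficient.
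A program can punish an offer that nobody takes up.
A reaction function cannot see it.
\hfill $\circ$
\end{remark}

\section{Investment games} \label{SEC:invest}

We bring back deals.
In an \textbf{investment game}, $A_i = \{0, \dots, H\}$ and each $u_i$ is non-decreasing in the investments $a_{-i}$ of the others.
This includes the symmetric investment games of \citet{GH}.

A deal $(S,b)$ is \textbf{self-financed} if $b_j = 0$ for each $j \notin S$.
It \textbf{blocks} $a$ if it is self-financed and $u_i(b) > u_i(a)$ for each $i \in S$.
The \textbf{core} is the set of outcomes that no deal blocks.
Zero investment is the harshest response available to outsiders, so this is the $\alpha$-core of \citet{Aumann61}.

\subsection{The core}

\begin{theorem} \label{TH:core}
In an investment game, let each $\mathcal{R}_i$ consist of non-decreasing functions and contain the zero function.
Then every learnable outcome is in the core.
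If the game has no ties, then the learnable outcomes are exactly the core outcomes, and there is at least one.
\end{theorem}

The proof shows that the strong outcomes are the core outcomes, which parallels the static result of \citet{Heitzig}.
Non-emptiness of the core is due to \citet{Masuzawa}.
We give a short direct argument because we also need a path to the core.

\begin{example}[Weakest links and public goods]
Payoffs are given before scaling.
In the weakest-link game, $u_i(a) = \lambda \min_j a_j - a_i$ with $\lambda > 1$.
Full investment is strictly best for everybody, so it is the only learnable outcome.

In the public-good game, $u_i(a) = \lambda \sum_j a_j - a_i$ with $1/n < \lambda < 1$.
The zero functions strictly defend full investment, since at any other outcome a largest investor is worse off.
Hence full investment is learnable.
Moreover, if more than $1/\lambda$ players invest less than $H$, then everybody gains when each of them adds one unit.
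So at most $1/\lambda$ players hold back at any learnable outcome, however large the group.
\hfill $\circ$
\end{example}

\subsection{Convergence to the core}

Suppose now that deposits are refunded unless a deal is executed.
That is, each $\mathcal{R}_i$ contains only the zero function.
All self-financed deals are then open and can be put on an agenda.

\begin{theorem} \label{TH:coreconv}
Consider an investment game without ties and with refunds, and let $0 < \varepsilon < \gamma$.
Before play starts, draw an agenda of $2m$ self-financed deals independently and uniformly.
With probability at least $1 - (1 - K^{-2})^m$, the agenda has the following property.
There is a core outcome $a$ such that, for all initial weights, $\liminf_T F_T(a) \geq 1 - \varepsilon$ almost surely.
\end{theorem}

Neither the coordinator nor the players need to know where the core is.

\section{Concluding remarks} \label{SEC:concl}

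Judged by their equilibria, smart contracts allow almost anything.
Under multiplicative weights, the only conventions that last are those that no coalition can improve on.
This supports the view that such contracts can overcome distrust and free-riding.
It is also a warning, because efficiency here is efficiency among the players.
If they are competing firms or bidders, the same theorems describe collusion that arises without any negotiation.

The results have limits.
They assume that unused clauses cost nothing and that past contracts are observed.
Theorems~\ref{TH:agenda} and~\ref{TH:coreconv} exclude ties and give no rate of convergence.
Theorem~\ref{TH:nodeals} concerns settling, and we do not know whether it extends to frequency one.
It would be valuable to learn whether a bound like Theorem~\ref{TH:regret} holds when players observe only their realized payoffs.

\section*{Appendix: Proofs}

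We use three standard facts \citep[Chapters~11--12]{Williams}.
Here $Y^t$ is determined by the history up to and including period $t$, and $\omega^t$ by the history before it.
Each statement holds almost surely.
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item A supermartingale that is bounded below converges to a finite limit.
\item If $0 \leq Y^t \leq 1$, then $\sum_t Y^t < \infty$ if and only if $\sum_t \E_t Y^t < \infty$.
\item If $|Y^t| \leq 1$ and $\E_t |Y^t| \leq \omega^t$, then $\sum_{t \leq T} (Y^t - \E_t Y^t) = o(\sum_{t \leq T} \omega^t)$ on the event $\sum_t \omega^t = \infty$.
\end{enumerate}

\subsection*{The potential}

Fix a deal $d = (S,b)$ and let $r = |S|$.
Let $q_i$ be the probability that member $i$ signs $d$.
Write $\bar q_i = 1 - q_i$, $x_i = \log(q_i / \bar q_i)$, and $p = \prod_{i \in S} q_i$.
Define
\[
h(y) = \prod_{i \in S} \frac{1}{1 - \bar q_i y}
\qquad \text{and} \qquad
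\Phi(x) = \int_0^1 \frac{h(y) - 1}{y} \, dy .
\]
The function $h$ is increasing and convex on $[0,1]$, with $h(0) = 1$ and $h(1) = 1/p$.
Therefore
\begin{equation} \label{EQ:range}
0 \leq \Phi(x) \leq (1-p)/p.
\end{equation}

Let $c^{t,-}$ be $c^t$ with all signatures on $d$ removed, and set $g^t_i = U_i(c^{t,+}) - U_i(c^{t,-}) \in [-1,1]$.
This depends only on the other clauses.
Given the past, it is thus independent of the period-$t$ signatures on $d$.

\begin{lemma} \label{LEM:drift}
Let $\sigma^t = \min_{i \in S} \E_t \big[ g^t_i - r \eta |g^t_i| \big]$.
Under the assumptions of Theorem~\ref{TH:regret},
\[
\E_t \Phi(x^{t+1}) \leq \Phi(x^t) - \eta \, (1 - p^t) \, \sigma^t .
\]
\end{lemma}

\begin{proof}
As $\partial \bar q_i / \partial x_i = - q_i \bar q_i$, we have
\[
D_i(x) \equiv - \frac{\partial \Phi}{\partial x_i} = \int_0^1 h(y) \, \frac{q_i \bar q_i}{1 - \bar q_i y} \, dy > 0.
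\]
Since $h'(y) = h(y) \sum_i \bar q_i / (1 - \bar q_i y)$, we obtain the key identity
\begin{equation} \label{EQ:key}
\sum_{i \in S} \frac{p}{q_i} \, D_i(x) = p \int_0^1 h'(y) \, dy = 1 - p.
\end{equation}

Next we bound the variation of $D_i$.
Put $\alpha_j = y q_j \bar q_j / (1 - \bar q_j y)$.
As $1 - \bar q_j y \geq q_j$, we have $0 \leq \alpha_j \leq \bar q_j$.
The logarithm of the integrand of $D_i$ has derivative $-\alpha_j$ in $x_j$ for $j \neq i$, and derivative $\bar q_i - q_i - 2\alpha_i$ in $x_i$.
All these lie in $[-1,1]$.
Hence $|\log D_i(x + \delta) - \log D_i(x)| \leq \|\delta\|_1$ for every $\delta \in \mathbb{R}^S$.

Let $\|\delta\|_1 \leq r \eta$ and $s \in [0,1]$.
Since $r\eta \leq 1$ and $e^v - 1 \leq 2v$ on $[0,1]$, it follows that $|D_i(x + s\delta) - D_i(x)| \leq 2 s r \eta D_i(x)$.
Consequently,
\begin{equation} \label{EQ:taylor}
\Phi(x + \delta) - \Phi(x)
= - \sum_{i \in S} \delta_i \int_0^1 D_i(x + s \delta) \, ds
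\leq - \sum_{i \in S} D_i(x) \big( \delta_i - r \eta |\delta_i| \big).
\end{equation}

Let $\chi^t_i$ indicate that all members other than $i$ sign $d$ in period $t$.
Member $i$'s signature matters only then, so \eqref{EQ:mw} gives $x^{t+1}_i - x^t_i = \eta \chi^t_i g^t_i$.
Given the past, $\chi^t_i$ has mean $p^t / q^t_i$ and is independent of $g^t_i$.
Taking expectations in \eqref{EQ:taylor} yields
\[
\E_t \Phi(x^{t+1}) - \Phi(x^t)
\leq - \eta \sum_{i \in S} \frac{p^t}{q^t_i} \, D_i(x^t) \, \E_t \big[ g^t_i - r \eta |g^t_i| \big].
\]
Each expectation on the right is at least $\sigma^t$, so \eqref{EQ:key} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:regret}]
By independence, $\rho^t_i = (1 - p^t) \E_t g^t_i$.
Hence $\min_i \rho^t_i \leq (1 - p^t) \sigma^t + r \eta$.
Summing Lemma~\ref{LEM:drift} over $t \leq T$ and using \eqref{EQ:range} gives $\eta \, \E \sum_{t \leq T} (1 - p^t) \sigma^t \leq (1 - p^1)/p^1$.
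\end{proof}

\subsection*{Learnable outcomes}

Given $a$, call a contract profile \textbf{calm} if it executes $a$ with probability one.
The next lemma holds for any finite sets of options and any rule that maps profiles to lotteries over results.

\begin{lemma} \label{LEM:trap}
Let $X = \times_k X_k$ be a set of calm profiles, and let $\xi = \times_k \xi_k$ be a distribution with support $X$.
Suppose that $\E_{c \sim \xi} \, U_i(o, c_{-k}) < u_i(a)$ for each clause $k$, with owner $i$, and each option $o \notin X_k$.
Then for each $\varepsilon > 0$ there is a non-empty open set of initial weights from which, with probability at least $1 - \varepsilon$, $c^t \in X$ for all $t$.
\end{lemma}

\begin{proof}
Choose $\beta > 0$ and a neighborhood of $\xi$, among product distributions with support $X$, in which all the stated expectations are at most $u_i(a) - 2\beta$.
Scale the initial weights so that they sum to one on each $X_k$.
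Suppose their restriction $\xi'$ to $X$ lies in the neighborhood and all other weights are less than $\theta$.
This defines a non-empty open set.

As long as play has stayed in $X$, each option in $X_k$ has earned $u_i(a)$ in each period.
The next profile, conditional on lying in $X$, therefore has distribution $\xi'$.
Let $\hat c^1, \hat c^2, \dots$ be independent draws from $\xi'$, and set
\[
V^t_k = \sum_{o \notin X_k} \exp \Big( \eta \sum_{s < t} \big( U_i(o, \hat c^s_{-k}) - u_i(a) \big) \Big).
\]
The probability of staying in $X$ forever is then at least
\[
\E \prod_{t,k} (1 + \theta V^t_k)^{-1} \geq \E \exp \Big( - \theta \sum_{t,k} V^t_k \Big).
\]
By Hoeffding's inequality and a union bound, there is a $t_0$ such that, with probability at least $1 - \varepsilon/2$, all the inner sums over $s < t$ are at most $-\beta (t-1)$ for all $t \geq t_0$.
On that event, $\sum_{t,k} V^t_k \leq C$ for a constant $C > 0$.
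Neither $t_0$ nor $C$ depends on $\xi'$.
Now take $\theta = \varepsilon / (2C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
\textsc{Part I:}
Suppose $a$ is not strong.
Let $B$ be the set of deals $(S,b)$ with $u_i(b) > u_i(a)$ for each $i \in S$.
At every $R \in \mathcal{R}$, some deal in $B$ is open.
Let $e^t$ be the probability that $a^t \neq a$, given the past.

Fix $t$ and $d = (S,b) \in B$.
We mark the quantities of Lemma~\ref{LEM:drift} with the subscript $d$.
Let $\pi_d$ be the probability, given the past, that $d$ is open.
Let $f_d$ be the probability that the profile $c^{t,-}$ executes something other than $a$.
This is a function of the clauses other than the signatures on $d$.
By independence,
\begin{equation} \label{EQ:two}
(1 - p^t_d) \, \E_t f_d \leq e^t
\qquad \text{and} \qquad
p^t_d \, \pi_d \leq K e^t.
\end{equation}
The second inequality holds because a closed deal is executed with probability at least $1/K$, and $b \neq a$.

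If $d$ is not open, then $g^t_i = 0$.
If it is open, then closing it executes $b$ with some probability $\beta \in [1/K, 1]$ and otherwise leaves the lottery as it was.
In that case, for each $i \in S$,
\[
g^t_i = \beta \big( u_i(b) - U_i(c^{t,-}) \big) \geq \beta (\gamma - f_d) \geq \gamma/K - f_d.
\]
Since $r \eta \leq 1/2$, we have $g - r\eta |g| \geq g - |g|/2$.
The right-hand side is increasing in $g$, and at $g = \gamma/K - f_d$ it is at least $\gamma/(2K) - 3f_d/2$.
Hence $\sigma^t_d \geq \gamma \pi_d / (2K) - 3 \E_t f_d / 2$.
By \eqref{EQ:two} and $\gamma \leq 1$,
\[
(1 - p^t_d) \, \sigma^t_d \geq \frac{\gamma}{2K} \, \pi_d - 2 e^t.
\]
As $\sum_{d \in B} \pi_d \geq 1$ and $|B| \leq K$, summing gives $\sum_{d \in B} (1 - p^t_d) \sigma^t_d \geq 2K(\kappa - e^t)$.

Let $Z^t = \sum_{s < t} \big( \kappa - \mathbf{1}\{a^s \neq a\} \big)$.
By Lemma~\ref{LEM:drift},
\[
M^t = \sum_{d \in B} \Phi_d(x^t_d) + 2 K \eta Z^t
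\]
is a supermartingale, and $M^t \geq 2K\eta Z^t$.
Note that $Z^{T+1} = T \big( F_T(a) - 1 + \kappa \big)$.
Therefore $\E F_T(a) \leq 1 - \kappa + M^1 / (2K\eta T)$.

For each positive integer $j$, stop $M$ when $Z$ first falls below $-j$.
The stopped process is bounded below, so it converges by (P1).
Thus, almost surely, $Z$ is bounded above if it is bounded below.
In particular, $Z^t \to \infty$ has probability zero, and so does $\liminf_T F_T(a) > 1 - \kappa$.

\bigskip \noindent
\textsc{Part II:}
Suppose $a$ is strictly strong.
Let $s^*$ denote the signatures at which $i$ signs $(S,b)$ if and only if $u_i(b) \geq u_i(a)$.
At $s^*$, the deal $(N,a)$ is closed.
It follows that $(R,s^*)$ is calm if and only if $R$ strictly defends $a$.

Choose a maximal non-empty product set $Q = \times_i Q_i \subseteq \mathcal{R}$ of profiles that strictly defend $a$.
Then choose a maximal product set $\Sigma = \times_k \Sigma_k$ of signatures such that $s^* \in \Sigma$ and all profiles in $X = Q \times \Sigma$ are calm.
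We verify the hypothesis of Lemma~\ref{LEM:trap}.

First take a signature clause $k$ of player $i$ and an option $o \notin \Sigma_k$.
Then $o \neq s^*_k$.
For each $c \in X$, we claim that $(o, c_{-k})$ executes only $a$ and results that are strictly worse for $i$.
If $o$ adds a signature, the only new result is the outcome of that deal, which is strictly worse for $i$ by the definition of $s^*$.
If $o$ withdraws a signature, then any deal that remains closed has outcome $a$.
If none remains, the result is $\bot$ or a fixed point $b$ of a profile in $Q$.
In the latter case $(\{i\},b)$ is open, so $b = a$ or $u_i(b) < u_i(a)$.
This proves the claim.
By maximality of $\Sigma$, $(o,c_{-k})$ is not calm for some $c \in X$.
So $o$ earns less than $u_i(a)$ against every distribution with support $X$.

Next take $R'_i \in \mathcal{R}_i \setminus Q_i$ and $R \in Q$.
Let $(S,b)$ with $b \neq a$ be closed at $(R'_i, R_{-i}, s^*)$.
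Then $(S \cup \{i\}, b)$ is open at $R$, and $u_j(b) \geq u_j(a)$ for each $j \in S$.
As $R$ strictly defends $a$, we must have $u_i(b) < u_i(a)$.
Hence $(R'_i, R_{-i}, s^*)$ executes only $a$ and outcomes that are strictly worse for $i$.
By maximality of $Q$, it is not calm for some $R \in Q$.
So $R'_i$ earns less than $u_i(a)$ when $R$ is uniform on $Q$ and the signatures are $s^*$.

These finitely many strict inequalities persist if $\xi$ is uniform on $Q$, has support $X$, and puts enough probability on $s^*$.
Lemma~\ref{LEM:trap} now gives (ii).
\end{proof}

\subsection*{Agendas}

Write $d_l = (S_l, b_l)$.
Given a default $z_0$, define $z_1, \dots, z_L$ by
\begin{equation} \label{EQ:rec}
z_l = \begin{cases}
b_l & \text{if } u_i(b_l) > u_i(z_{l-1}) \text{ for each } i \in S_l, \\
z_{l-1} & \text{otherwise.}
\end{cases}
\end{equation}
Call $z_L$ the \textbf{successor} of $z_0$.

\begin{lemma} \label{LEM:agenda}
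Consider any agenda in a game without ties.
Let $0 < \varepsilon < \gamma$, and let the reaction functions be chosen arbitrarily.
For all initial weights, almost surely, the share of periods in which the successor of that period's default is executed has lower limit at least $1 - \varepsilon$.
\end{lemma}

\begin{proof}
Fix $z_0$, and let $\mu^t$ be the probability, given the past, that it is the default in period $t$.
Consider only the signatures for $z_0$.
Let $\pi^t_l$ be the probability, given the past, that the coordinator would return $z_l$ if it started at position $l$.
We show by induction on $l$ that $\liminf_t \pi^t_l \geq 1 - \varepsilon$ almost surely on the event $\sum_t \mu^t = \infty$.
We have $\pi^t_0 = 1$.
If $b_l = z_{l-1}$, then $\pi^t_l \geq \pi^t_{l-1}$.
So assume $b_l \neq z_{l-1}$.

Use the notation $q^t_i$, $x^t_i$, $p^t$, and $\chi^t_i$ for the signatures at position $l$.
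Given $c^t$, let $\nu^t$ be the probability that the default is $z_0$ and position $l$ is reached.
Let $v^t_i$ be $i$'s expected payoff, given $c^t$, if the coordinator starts at position $l - 1$.
By \eqref{EQ:mw},
\[
Y^t_i \equiv x^{t+1}_i - x^t_i = \eta (1 - \varepsilon) \, \chi^t_i \, \nu^t \, \big( u_i(b_l) - v^t_i \big).
\]
The variables $\chi^t_i$, $\nu^t$, and $v^t_i$ depend on disjoint sets of clauses and are independent given the past.
Put $\omega^t_i = \E_t [\chi^t_i \nu^t]$.
Position $l$ is reached whenever all higher positions are skipped, so $\omega^t_i \geq \varepsilon^L \mu^t p^t$.
Moreover, $\E_t |Y^t_i| \leq \omega^t_i$ and
\[
\E_t Y^t_i = \eta (1 - \varepsilon) \, \omega^t_i \, \big( u_i(b_l) - \E_t v^t_i \big).
\]
By induction, $|\E_t v^t_i - u_i(z_{l-1})| \leq 1 - \pi^t_{l-1} \leq (\gamma + \varepsilon)/2$ for large $t$.
As there are no ties, the last factor then has the sign of $u_i(b_l) - u_i(z_{l-1})$ and absolute value at least $(\gamma - \varepsilon)/2$.

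There are now two possibilities for each member $i$.
If $\sum_t \omega^t_i < \infty$, then $x^t_i$ has a finite limit by (P2).
Otherwise, by (P3), $x^t_i \to +\infty$ if $i$ prefers $b_l$ to $z_{l-1}$, and $x^t_i \to -\infty$ if not.
In particular, $p^t$ converges.
If its limit is positive, then $\sum_t \omega^t_i = \infty$ for every member.

Suppose all members prefer $b_l$.
Then no $x^t_i$ tends to $-\infty$, so the limit of $p^t$ is positive, and hence it is one.
As $\pi^t_l \geq (1 - \varepsilon) p^t$, the induction step follows.
Suppose instead that member $j$ prefers $z_{l-1}$.
A positive limit of $p^t$ would force $q^t_j \to 0$, which is a contradiction.
So $p^t \to 0$, and the step follows from $\pi^t_l \geq (1 - p^t) \pi^t_{l-1}$.

Thus each default satisfies $\mu^t \to 0$ or $\liminf_t \pi^t_L \geq 1 - \varepsilon$.
Given the past, the probability that the successor of the default is executed is the sum of $\mu^t \pi^t_L$ over all defaults.
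Its lower limit is at least $1 - \varepsilon$.
Applying (P3) with $\omega^t = 1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:agenda}]
By Lemma~\ref{LEM:agenda}, it suffices to show that every successor $z_L$ is Pareto efficient.
All deals have $S_l = N$, so $u_i(z_l)$ is non-decreasing in $l$ for each $i$.
Suppose an outcome $b_l$ Pareto dominates $z_L$, as it would if $z_L = \bot$.
There are no ties, so everybody strictly prefers $b_l$ to $z_L$, and hence to $z_{l-1}$.
Then $z_l = b_l$, so $u_i(z_L) \geq u_i(b_l)$ for each $i$.
This is a contradiction.
\end{proof}

\subsection*{The game without deals}

\begin{proof}[Proof of Theorem~\ref{TH:nodeals}]
Here $R$ is calm if and only if $a \in \mathcal{E}(R)$ and every other fixed point is strictly worse than $a$ for every player.
A profile that is not calm executes something other than $a$ with probability at least $1/(2n)$.
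Write $R^b_i$ for $R_i$ with its value at $b_{-i}$ reset to $b_i$.

\bigskip \noindent
\textsc{Part I:}
Let $e^t$ be the probability, given the past, that $R^t$ is not calm.
By (P2), $\sum_t e^t < \infty$ almost surely on the event that play settles on $a$.
We work on this event.

Divide player $i$'s weights in period $t$ by $\exp(\eta (t-1) u_i(a))$.
The weight of $R_i$ then changes by a factor of at most $\exp(\eta)$ per period, and it does not change if $(R_i, R^t_{-i})$ is calm.
Call $R_i$ \emph{leading} in period $t$ if its weight is at least $\exp(-\eta)$ times $i$'s largest weight.
A leading function is drawn with probability at least $\exp(-\eta) / |\mathcal{R}_i|$.
Given the past, the probability that $(R_i, R^t_{-i})$ fails to be calm for some leading $R_i$ is therefore at most $\exp(\eta) |\mathcal{R}_i| \, e^t$.
By (P2), there is almost surely a period $t_0$ from which this never happens for any player.

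For each $i$, let $R_i$ have the largest weight in period $t_0$.
In each period from then on, the weights of the leading functions stay put and the other weights cannot pass the maximum.
By induction, $R_i$ keeps the largest weight, and $(R_i, R^t_{-i})$ is calm for all $t \geq t_0$.
In particular, $a \in \mathcal{E}(R)$.

Suppose $(S,b)$ is open at $R$, with $b_{-i} \neq a_{-i}$ and $u_i(b) \geq u_i(a)$ for each $i \in S$.
For $i \in S$ and $t \geq t_0$,
\[
a \in \mathcal{E}(R^b_i, R^t_{-i}) \subseteq \mathcal{E}(R_i, R^t_{-i}) \cup \{b\}.
\]
Hence $(R^b_i, R^t_{-i})$ executes $a$ or $b$, and the weight of $R^b_i$ never falls after $t_0$.
The profile in which the members play $R^b_i$ and the others play $R_j$ is thus drawn with probability bounded away from zero.
It has the fixed point $b$, so it is not calm.
This contradicts $\sum_t e^t < \infty$.

\bigskip \noindent
\textsc{Part II:}
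Let $R$ strictly defend $a$, with $a \in \mathcal{E}(R)$.
Let $X^0_i$ consist of the functions $R'_i$ such that $R'_i(a_{-i}) = a_i$ and, for each $b_{-i}$,
\[
R'_i(b_{-i}) = R_i(b_{-i}) \quad \text{or} \quad u_i(R'_i(b_{-i}), b_{-i}) \geq u_i(a).
\]
Let $b \neq a$ be a fixed point of a profile in $X^0 = \times_i X^0_i$.
If $S = \{ i : u_i(b) \geq u_i(a) \}$ were non-empty, then $(S,b)$ would be open at $R$, contrary to strict defense.
So all profiles in $X^0$ are calm.
Extend $X^0$ to a maximal product set $X$ of calm profiles, and take $R'_i \notin X_i$.

Suppose $R'_i(a_{-i}) \neq a_i$.
Each fixed point $b$ of $(R'_i, R_{-i})$ differs from $a$, and $(\{i\},b)$ is open at $R$.
So $R'_i$ earns less than $u_i(a)$ against $R_{-i}$.

Suppose $R'_i(a_{-i}) = a_i$.
Let $b \neq a$ be a fixed point of $(R'_i, R''_{-i})$ with $R''_{-i} \in X_{-i}$.
Then $b_{-i} \neq a_{-i}$.
If $u_i(b) \geq u_i(a)$, then $R^b_i \in X^0_i$, and $(R^b_i, R''_{-i})$ would be a profile in $X$ that is not calm.
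Hence $u_i(b) < u_i(a)$.
By maximality of $X$, $(R'_i, R''_{-i})$ is not calm for some $R''_{-i} \in X_{-i}$.
So $R'_i$ earns less than $u_i(a)$ against every distribution with support $X$.

Lemma~\ref{LEM:trap} therefore applies to any product distribution with support $X$ that puts enough probability on $R$.
\end{proof}

\subsection*{Investment games}

\begin{lemma} \label{LEM:path}
In an investment game without ties, the core can be reached from every outcome in at most two steps, each of which moves to the outcome of a blocking deal.
\end{lemma}

\begin{proof}
Order outcomes coordinatewise, and let $a \vee b$ be the coordinatewise maximum.
Since payoffs are non-decreasing in the investments of others,
\begin{equation} \label{EQ:below}
\text{if $(S,b)$ blocks $a$ and $b \leq a$, then $b_i < a_i$ for each $i \in S$.}
\end{equation}
Call $a$ \emph{lean} if no deal $(S,b)$ with $b \leq a$ blocks it.

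Suppose $(S,b)$ blocks $a$ and $b$ is not lean.
Then some $(S',b')$ with $b' \leq b$ blocks $b$.
By \eqref{EQ:below}, $b_i > 0$ for each $i \in S'$, so $S' \subseteq S$ and $(S',b')$ blocks $a$ as well.
Repeating this, we find that every outcome outside the core is blocked by a deal with a lean outcome.

Now let $a$ be lean and outside the core.
Among the deals $(S,b)$ that block $a$, choose one for which $a' = a \vee b$ is minimal.
As $a$ is lean, $a' \neq a$.
If $a'_i = a_i$, then $u_i(a') \geq u_i(a)$.
If $a'_i > a_i$, then $a'_i = b_i > 0$, so $i \in S$ and $u_i(a') \geq u_i(b) > u_i(a)$.
Thus nobody is worse off at $a'$ than at $a$.

We claim that $a'$ is lean.
If $(S',b')$ with $b' \leq a'$ blocks $a'$, then it also blocks $a$.
By minimality, $a \vee b' = a'$.
Take $i$ with $a'_i > a_i$.
Then $b'_i = a'_i > 0$, so $i \in S'$, which contradicts \eqref{EQ:below}.

Replacing $a$ by $a'$ raises total investment, so repeating the step ends at a core outcome $a^*$.
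Nobody is worse off at $a^*$ than at $a$, and there are no ties, so $(N,a^*)$ blocks $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:core}]
The deals open at the zero functions are exactly the self-financed ones.
Hence the zero functions defend every core outcome.

Conversely, let $(S,b)$ block $a$, and let $R \in \mathcal{R}$.
Fix the members' investments at $b_S$.
The outsiders' reactions then form a non-decreasing map of a finite lattice into itself, which has a fixed point $b'_{-S}$ \citep{Tarski}.
The deal $(S, (b_S, b'_{-S}))$ is open at $R$ and gives each member at least $u_i(b) > u_i(a)$.
So $a$ is not strong.

The strong outcomes are thus the core outcomes.
The claims follow from Theorem~\ref{TH:main} and Lemma~\ref{LEM:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:coreconv}]
The default is always $z_0 = (0,\dots,0)$.
In \eqref{EQ:rec}, the sequence moves to $b_l$ exactly when $d_l$ blocks $z_{l-1}$.
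Once in the core, it stays there.
By Lemma~\ref{LEM:path}, whatever $z_{2j}$ is, the next two deals put $z_{2j+2}$ in the core with probability at least $K^{-2}$.
So the successor $z_{2m}$ is in the core with probability at least $1 - (1 - K^{-2})^m$.
Lemma~\ref{LEM:agenda} completes the proof.
\end{proof}

\end{document}
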